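\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oF}{\overline{F}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\lsup}{\operatorname{lim\,sup}^{*}}
\newcommand{\linf}{\operatorname{lim\,inf}_{*}}

\title{A short proof of periodic homogenization of geometric equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geometric equations are singular where the gradient vanishes, and this obstructs the usual passage from correctors to homogenization. Jang proved that periodic correctors are nevertheless sufficient. We give a short proof of this theorem. The gap between the solution and a test function, divided by $\eps$ and projected to the torus, has an upper limit which is a subsolution of the cell problem. One comparison with the corrector then gives the effective equation. The proof needs no perturbed or discounted problem, no convolution and no lower bound on the gradient. It also shows that homogenization is equivalent to the existence of an asymptotic speed for each linear initial datum.
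\end{abstract}

\noindent\textbf{MSC codes.} 35B10, 35B27, 35B40, 35D40

\section{Introduction}

\subsection{Settings and motivations}

Let $F$ be a geometric operator, periodic in its last variable. This note concerns the limit as $\eps\to0^+$ of the level-set equation
\begin{equation}\label{eq:eps}
\begin{cases}
u^\eps_t+F\left(\eps D^2u^\eps,Du^\eps,\frac{x}{\eps}\right)=0&\text{in }\R^n\times(0,\infty),\\
u^\eps(\cdot,0)=u_0&\text{on }\R^n.
\end{cases}
\end{equation}
The model cases are forced mean curvature flow and the curvature $G$-equation of combustion theory. The expected limit solves
\begin{equation}\label{eq:eff}
\begin{cases}
u_t+\oF(Du)=0&\text{in }\R^n\times(0,\infty),\\
u(\cdot,0)=u_0&\text{on }\R^n,
\end{cases}
\end{equation}
where $\oF(p)$ is the constant for which the cell problem
\begin{equation}\label{eq:cell}
F(D^2v,p+Dv,y)=\oF(p)\qquad\text{on }\R^n
\end{equation}
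has a periodic solution $v$, called a \emph{corrector}.

For continuous operators, Evans' perturbed test function method \cite{E89,E92} deduces convergence from the existence of correctors. Caffarelli and Monneau \cite{CM14} observed that this deduction has a gap when $F$ is singular at zero gradient. Jang \cite[Theorem 1]{J24} showed that the conclusion is still true. Our purpose is to prove Jang's theorem by a simple compactness argument.

\subsection{Literature overview}

Correctors for forced mean curvature flow were constructed in \cite{LS05} under a coercivity condition. For a positive force, homogenization holds in the plane and can fail in dimension three \cite{CM14}, and it is characterized in \cite{GK20} by the equality of the head and tail speeds. For the curvature $G$-equation, an effective burning velocity exists in planar cellular flows \cite{GLXY}. For shear flows it may fail to exist, and homogenization follows when it exists in all directions \cite{MMTXY}.

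For general geometric operators, \cite[Theorem 1.5]{CM14} obtains homogenization by assuming correctors also for the perturbed operators $\inf_{|e|\le\eta}F(X,p,y+e)$ and $\sup_{|e|\le\eta}F(X,p,y+e)$. The paper \cite{J24}, which is the closest to this note, removes that assumption by using discounted cell problems for the perturbed operators. Its proof combines a convolution over balls, a quartic convolution, the Crandall--Ishii lemma and a lower bound on the gradient at the contact point. It has four cases, two of which are referred to \cite[Section 8]{CM14}. For quasilinear operators, a related passage from discounted problems to the evolution equation is made in \cite[Section 6]{AC18}, also by regularization and doubling of variables.

The tools used below are classical. They are the half-relaxed limits of Barles and Perthame \cite{BP87}, Evans' perturbed test functions (with smooth perturbations only), and the usual argument for uniqueness of the constant in a cell problem, which goes back to \cite{LPV}. Keeping the variable $x/\eps$ in the limit is the idea of two-scale convergence \cite{A92}, and blow-up at scale $\eps$ is used for oscillating boundary conditions in \cite{BDLS,BM13}. The contribution of this note is their combination in Proposition \ref{prop:limit}. The principle that linear initial data determine homogenization is due to \cite{LPV} for first-order equations and to \cite{DK17} for viscous Hamilton--Jacobi equations.

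\subsection{A brief description of the proof of Theorem \ref{thm:main}}

Suppose that $\varphi$ touches $\lsup u^\eps$ from above at $P_0$, and let $p=D\varphi(P_0)$. The classical method compares $u^\eps$ with $\varphi+\eps v(\cdot/\eps)$. Since $v$ is not smooth, one doubles the variables and subtracts two viscosity inequalities. Their gradients differ by the small error $D\varphi-p$, and near zero gradient $F$ has no modulus of continuity with which to absorb it.

We let $\eps\to0$ before bringing in the corrector. On a small neighborhood $Q$ of $P_0$, consider
\[
\frac{u^\eps-\varphi-\max_Q(u^\eps-\varphi)}{\eps},
\]
and let $w^\eps(y)$ be its maximum over the points with $x/\eps=y$ modulo $\Z^n$. The upper limit $w$ of $w^\eps$ along a suitable sequence has maximum $0$, and it satisfies
\[
F(D^2w,p+Dw,y)\le-\varphi_t(P_0).
\]
Checking this takes a single viscosity inequality, so the lower semicontinuity of $F_*$ is enough to dispose of the error $D\varphi-p$. Now $w$ and $v$ belong to exactly the same $p$, and comparing them gives $\oF(p)\le-\varphi_t(P_0)$. The function $w$ may equal $-\infty$ on part of the torus. This does no harm, and so no estimate on $w^\eps$ is needed.

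\subsection{Main results}

We consider $F:S^n\times(\R^n\setminus\{0\})\times\R^n\to\R$ with the following properties.
\begin{itemize}
\item[(I)] $F$ is continuous.
\item[(II)] $F(Y,p,y)\le F(X,p,y)$ whenever $X\le Y$.
\item[(III)] $F(\lambda X+\mu\,p\otimes p,\lambda p,y)=\lambda F(X,p,y)$ for $\lambda>0$ and $\mu\in\R$.
\item[(IV)] $F$ is $\Z^n$-periodic in $y$.
\item[(V)] $F$ is bounded on $\{\|X\|\le R,\ 0<|p|\le R\}$ for each $R>0$.
\item[(CP)] The equation in \eqref{eq:eps} obeys the comparison principle. That is, let $g$ be uniformly continuous, and let $U$ be a subsolution and $V$ a supersolution, with $U-g$ and $V-g$ bounded on each strip $\R^n\times[0,T]$. If $U(\cdot,0)\le g\le V(\cdot,0)$, then $U\le V$.
\end{itemize}

This covers the setting of \cite{J24}. There, (I)--(V) are assumed together with a structure condition, labelled (V)(ii), whose role is to provide the comparison principle through \cite[Theorem 3.3]{CM14} and so to make $u^\eps$ well defined. We use that condition only through (CP); it is recalled in Subsection \ref{subsec:direct}.

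Like \cite{J24}, we take two standard facts for granted (see \cite[Chapters 2--4]{G06}). First, for uniformly continuous $u_0$, Perron's method and (CP) give a unique continuous solution $u^\eps$ to \eqref{eq:eps} with $u^\eps-u_0$ bounded on each strip. Second, the statement (CP) holds for $u_t+H(Du)=0$ whenever $H$ is continuous.

\begin{theorem}[{\cite[Theorem 1]{J24}}]\label{thm:main}
Let $F$ satisfy \textup{(I)--(V)} and \textup{(CP)}. Assume that for every $p\in\R^n$ there is a number $\oF(p)$ for which \eqref{eq:cell} has a $\Z^n$-periodic viscosity solution, not necessarily continuous. Then $\oF$ is continuous and positively $1$-homogeneous. For every uniformly continuous $u_0$, the solutions $u^\eps$ to \eqref{eq:eps} converge locally uniformly on $\R^n\times[0,\infty)$, as $\eps\to0$, to the unique viscosity solution $u$ to \eqref{eq:eff}.
\end{theorem}

By homogeneity, $\oF(Du)=\oF(Du/|Du|)|Du|$, which is the form used in \cite{J24}. A small change in the proof gives a necessary and sufficient condition that does not involve correctors.

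\begin{theorem}\label{thm:linear}
Let $F$ satisfy \textup{(I)--(V)} and \textup{(CP)}, and let $U_p$ solve \eqref{eq:eps} with $\eps=1$ and $u_0(x)=p\cdot x$. The conclusion of Theorem \ref{thm:main} holds for a function $\oF:\R^n\to\R$ if and only if
\begin{equation}\label{eq:speed}
\lim_{t\to\infty}\frac{U_p(y,t)}{t}=-\oF(p)\qquad\text{for all }p,y\in\R^n.
\end{equation}
\end{theorem}

For the curvature $G$-equation in a planar cellular flow, \cite[Theorem 1.1]{GLXY} states that $U_p(y,t)-p\cdot y+\overline H(p)t$ is bounded for some number $\overline H(p)$. After rescaling the period, Theorem \ref{thm:linear} therefore gives \cite[Corollary 1]{J24} without constructing correctors. Our argument is qualitative, and we do not address the convergence rates in \cite{J24}.

\subsection*{Organization of the paper}

Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:compl}, which that proof does not use, contains the proof of Theorem \ref{thm:linear} and a direct verification of the comparison step.

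\subsection*{Notations and conventions}
\begin{itemize}
\item[$\cdot$] $S^n$ is the space of symmetric $n\times n$ matrices, with operator norm $\|\cdot\|$. Periodic functions are identified with functions on $\T^n=\R^n/\Z^n$.
\item[$\cdot$] $f^*$ and $f_*$ are the upper and lower semicontinuous envelopes of $f$. By (III) and (V), there is $M>0$ such that, for all $(X,p,y)$, including $p=0$,
\begin{equation}\label{eq:M}
|F_*(X,p,y)|,\ |F^*(X,p,y)|\le M(\|X\|+|p|).
\end{equation}
\item[$\cdot$] Subsolutions are upper semicontinuous and are tested with $F_*$. Supersolutions are lower semicontinuous and are tested with $F^*$. A solution is a locally bounded function $v$ such that $v^*$ is a subsolution and $v_*$ is a supersolution. In particular, correctors are bounded.
\item[$\cdot$] $(\lsup f_j)(z)$ is the largest value of $\lim f_j(z_j)$ over all subsequences and all $z_j\to z$. It is upper semicontinuous in $z$. Also, $\linf f_j=-\lsup(-f_j)$.
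\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Given $p\in\R^n$ and $a\in\R$, a \emph{$(p,a)$-subcorrector} is an upper semicontinuous function $w:\T^n\to[-\infty,0]$ with $\max w=0$ such that
\begin{equation}\label{eq:sub}
F_*\big(D^2\psi(y_0),p+D\psi(y_0),y_0\big)\le a
\end{equation}
whenever $\psi$ is $C^2$ and $w-\psi$ has a local maximum at a point $y_0$ with $w(y_0)>-\infty$.

The first proposition produces a subcorrector from each test function. It uses neither correctors nor (CP).

\begin{proposition}\label{prop:limit}
Let $\eps_j\to0$, and let $u_j$ be locally uniformly bounded subsolutions to the equation in \eqref{eq:eps} with $\eps=\eps_j$. Set $\ou=\lsup u_j$. If $\varphi$ is $C^2$ and $\ou-\varphi$ has a local maximum at $P_0\in\R^n\times(0,\infty)$, then there is a $(p,a)$-subcorrector with $p=D\varphi(P_0)$ and $a=-\varphi_t(P_0)$.
\end{proposition}

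\begin{proof}
\textbf{Step 1: Define $w$.}
Add $|P-P_0|^4$ and a constant to $\varphi$, so that $\ou\le\varphi$ on a closed ball $Q\subset\R^n\times(0,\infty)$ centered at $P_0$, with equality exactly at $P_0$. By the definition of $\ou$, we may pass to a subsequence along which $m_j:=\max_Q(u_j-\varphi)\to0$. For large $j$ and $y\in\T^n$, set
\[
g_j=\frac{u_j-\varphi-m_j}{\eps_j},\qquad
w_j(y)=\max\Big\{g_j(x,t):(x,t)\in Q,\ \frac{x}{\eps_j}=y\text{ in }\T^n\Big\},
\]
and let $w=\lsup w_j$. Each $w_j$ has maximum $0$ and $\T^n$ is compact, so $\max w=0$.

\medskip
\textbf{Step 2: Verify \eqref{eq:sub}.}
Let $w-\psi$ have a local maximum at $y_0$, with $w(y_0)>-\infty$. We may assume that $\psi(y_0)=w(y_0)$. Take a smooth cutoff $0\le\chi\le1$, equal to $1$ near $y_0$ and supported in a small ball on which $w\le\psi$. Replace $\psi$ by $\chi\,(\psi+|y-y_0|^4)+(1-\chi)$, which does not change \eqref{eq:sub}. Since $w\le0$, we now have $\psi\in C^2(\T^n)$ and $w\le\psi$ on $\T^n$, with equality exactly at $y_0$.

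Along a further subsequence, there are $z_j\to y_0$ with $w_j(z_j)\to w(y_0)$. Let $P_j=(x_j,t_j)$ maximize $g_j(x,t)-\psi(x/\eps_j)$ over $Q$, and let $y_j=x_j/\eps_j\in\T^n$. By the definition of $w_j$,
\begin{equation}\label{eq:chain}
w_j(y_j)-\psi(y_j)\ \ge\ g_j(P_j)-\psi(y_j)\ \ge\ w_j(z_j)-\psi(z_j)\ \longrightarrow\ 0.
\end{equation}
Hence $w\ge\psi$ at every limit point of $(y_j)$, and so $y_j\to y_0$. By \eqref{eq:chain} and $g_j\le0$, the numbers $g_j(P_j)$ are bounded, so
\[
(u_j-\varphi)(P_j)=m_j+\eps_jg_j(P_j)\longrightarrow0.
\]
Hence $\ou\ge\varphi$ at every limit point of $(P_j)$, and so $P_j\to P_0$.

For large $j$, the point $P_j$ is therefore an interior maximum point of $u_j-\varphi-\eps_j\psi(\cdot/\eps_j)$ in $Q$. Since $u_j$ is a subsolution and $F_*$ is periodic,
\[
\varphi_t(P_j)+F_*\big(\eps_jD^2\varphi(P_j)+D^2\psi(y_j),\ D\varphi(P_j)+D\psi(y_j),\ y_j\big)\le0.
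\]
Letting $j\to\infty$ gives \eqref{eq:sub}, because $F_*$ is lower semicontinuous.
\end{proof}

The second proposition compares a subcorrector with the corrector.

\begin{proposition}\label{prop:compare}
Under the assumptions of Theorem \ref{thm:main}, if a $(p,a)$-subcorrector $w$ exists, then $\oF(p)\le a$.
\end{proposition}

\begin{proof}
Let $v$ be the lower semicontinuous envelope of a corrector for $p$, with a constant added so that $v\ge0$. Set
\[
U(y,t)=p\cdot y+\max\{w(y)-at,\,-M|p|t\},\qquad V(y,t)=p\cdot y+v(y)-\oF(p)t.
\]
For the equation in \eqref{eq:eps} with $\eps=1$, the function $V$ is a supersolution. The function $U$ is a subsolution, being the maximum of two subsolutions by \eqref{eq:sub} and \eqref{eq:M}. Both $U-p\cdot y$ and $V-p\cdot y$ are bounded on each strip, and $U(y,0)=p\cdot y\le V(y,0)$. Thus $U\le V$ by (CP). At a point $y_0$ with $w(y_0)=0$, this gives $(\oF(p)-a)t\le v(y_0)$ for all $t>0$, so $\oF(p)\le a$.
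\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$\ $

\medskip
\textbf{Claim 1: If $\eps_j\to0$ and $u_j$ are locally uniformly bounded solutions to the equation in \eqref{eq:eps} with $\eps=\eps_j$, then $\lsup u_j$ is a subsolution and $\linf u_j$ is a supersolution to $u_t+\oF(Du)=0$.}

Here the viscosity inequalities are meant with $\oF$ itself, without envelopes. Let $\varphi$ touch $\lsup u_j=\lsup u_j^*$ from above at $P_0$. Propositions \ref{prop:limit} and \ref{prop:compare} give
\[
\varphi_t(P_0)+\oF(D\varphi(P_0))\le0.
\]
For the second assertion, apply the first to $-u_j$ and the operator $-F(-X,-p,y)$. This operator satisfies the same hypotheses, with $-\oF(-p)$ in place of $\oF(p)$.

\medskip
\textbf{Claim 2: The function $\oF$ is positively $1$-homogeneous and continuous.}

By Proposition \ref{prop:compare}, the constant in \eqref{eq:cell} is unique. If $v$ is a corrector for $p$ and $\lambda>0$, then by (III), $\lambda v$ is a corrector for $\lambda p$ with constant $\lambda\oF(p)$. This proves homogeneity. Testing $v^*$ at a maximum point and $v_*$ at a minimum point by constants, we get $|\oF(p)|\le M|p|$ from \eqref{eq:M}.

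For continuity, it is thus enough to show that $p_j\to p$ and $\oF(p_j)\to\ell$ imply $\ell=\oF(p)$. Let $v_j$ be a corrector for $p_j$, and choose $\eps_j\to0$ with $\eps_j\sup|v_j|\to0$. The solutions
\begin{equation}\label{eq:planes}
u_j(x,t)=p_j\cdot x-\oF(p_j)t+\eps_jv_j(x/\eps_j)
\end{equation}
converge locally uniformly to $p\cdot x-\ell t$. Claim 1 gives $-\ell+\oF(p)=0$.

\medskip
\textbf{Claim 3: The solutions $u^\eps$ converge locally uniformly to $u$.}

Given $\delta>0$, mollify $u_0$ to obtain a smooth $g$ with $|g-u_0|\le\delta$ and with $Dg$, $D^2g$ bounded. Let $C_\delta=M\sup(\|D^2g\|+|Dg|)$. For $\eps\le1$, \eqref{eq:M} shows that $g+\delta+C_\delta t$ is a supersolution and $g-\delta-C_\delta t$ is a subsolution to \eqref{eq:eps}. By (CP),
\[
|u^\eps(x,t)-u_0(x)|\le2\delta+C_\delta t\qquad\text{on }\R^n\times[0,\infty).
\]
For any sequence $\eps_j\to0$, the functions $\ou=\lsup u^{\eps_j}$ and $\uu=\linf u^{\eps_j}$ obey the same bound. As $\delta$ is arbitrary, both equal $u_0$ at $t=0$. Claims 1 and 2 and the comparison principle for \eqref{eq:eff} now give $\ou\le\uu$. Hence $\ou=\uu$, this function is the unique solution $u$ to \eqref{eq:eff}, and $u^{\eps_j}\to u$ locally uniformly on $\R^n\times[0,\infty)$.
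\end{proof}

\section{Linear initial data and comparison on the torus}\label{sec:compl}

\subsection{Proof of Theorem \ref{thm:linear}}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The solution to \eqref{eq:eps} with datum $p\cdot x$ is $u^\eps_p(x,t)=\eps U_p(x/\eps,t/\eps)$. If it converges locally uniformly to $p\cdot x-\oF(p)t$, evaluation at $(\eps y,1)$ gives \eqref{eq:speed}.

Conversely, assume \eqref{eq:speed}. In the proof of Proposition \ref{prop:compare}, take $V=U_p$. We obtain $p\cdot y_0-at\le U_p(y_0,t)$, and hence $\oF(p)\le a$ again. Thus Claim 1 holds.

By (CP), (III) and (IV), we have $U_{\lambda p}=\lambda U_p$ for $\lambda>0$, and $u^\eps_p-p\cdot x$ is $\eps\Z^n$-periodic in $x$ and bounded in absolute value by $M|p|t$. So $\oF$ is positively $1$-homogeneous and $|\oF(p)|\le M|p|$. Moreover, for any $\eps_j\to0$, the limit $\lsup u_p^{\eps_j}$ has the form $p\cdot x+h(t)$ with $|h(t)|\le M|p|t$. Claim 1 says that $h'\le-\oF(p)$ in the viscosity sense, so $h(t)\le-\oF(p)t$. The lower limit satisfies the opposite bound. Therefore $u^\eps_p\to p\cdot x-\oF(p)t$ locally uniformly.

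In Claim 2, now replace \eqref{eq:planes} by $u_j=u^{\eps_j}_{p_j}$, where $\eps_j\le1/j$ is so small that $|u_j-p_j\cdot x+\oF(p_j)t|\le1/j$ for $|x|+t\le j$. This gives the continuity of $\oF$. The proof of Claim 3 is unchanged.
\end{proof}

\subsection{A direct proof of Proposition \ref{prop:compare}}\label{subsec:direct}

To show how little is drawn from (CP) in Proposition \ref{prop:compare}, we also derive that proposition from the structure condition by the textbook doubling of variables. Let $J=\left(\begin{smallmatrix}I_n&-I_n\\-I_n&I_n\end{smallmatrix}\right)$. The condition asks for a function $\omega$ with $\omega(0^+)=0$ such that
\begin{equation}\label{eq:structure}
F^*(Y,\alpha(x-y),y)-F_*(X,\alpha(x-y),x)\le\omega\big(|x-y|(1+\alpha|x-y|)\big)
\end{equation}
whenever $\alpha\ge0$ (with $\alpha=0$ if $x=y$) and
\begin{equation}\label{eq:matrix}
-K\alpha I_{2n}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le K\alpha J.
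\end{equation}
We have written \eqref{eq:structure} with the sign that fits $u_t+F=0$. In \cite{J24} it is printed with the sign that fits $u_t=F$, and the constant $K$ is not specified. In this subsection only, we take $K\ge9$.

\begin{proof}[Second proof of Proposition \ref{prop:compare}]
With $w$, $v$ and $y_0$ as in the first proof, let $\widetilde w(x)=p\cdot x+w(x)$ and $\widetilde v(y)=p\cdot y+v(y)$. For $k>0$, the function
\[
\widetilde w(x)-\widetilde v(y)-\frac k4|x-y|^4
\]
is upper semicontinuous, is invariant under simultaneous integer translations of $x$ and $y$, and tends to $-\infty$ as $|x-y|\to\infty$. It attains a maximum $\mu_k\ge-v(y_0)$ at some $(x_k,y_k)$. Let $z_k=x_k-y_k$. The numbers $\mu_k$ are nonincreasing and bounded below, so
\[
\frac k8|z_k|^4\le\mu_{k/2}-\mu_k\longrightarrow0\qquad\text{as }k\to\infty.
\]

If $z_k=0$ for some $k$, the penalty has zero gradient and Hessian there. Testing in each variable separately and using \eqref{eq:M}, we get $\oF(p)\le0\le a$.

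Otherwise, let $\alpha=k|z_k|^2>0$. The Hessian $A$ of the penalty at $(x_k,y_k)$ satisfies $0\le A\le3\alpha J$, so $\|A\|\le6\alpha$. For each $\gamma>0$, the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL92} gives $(\alpha z_k,X)\in\overline{\mathcal J}^{2,+}\widetilde w(x_k)$ and $(\alpha z_k,Y)\in\overline{\mathcal J}^{2,-}\widetilde v(y_k)$ with
\[
-\Big(\frac1\gamma+\|A\|\Big)I_{2n}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le A+\gamma A^2.
\]
(To avoid the value $-\infty$, apply it to $\max\{\widetilde w,\widetilde w(x_k)-1\}$. This keeps the local maximum and the closed superjet at $x_k$.) The choice $\gamma=1/(3\alpha)$ yields \eqref{eq:matrix}. By \eqref{eq:structure},
\[
\oF(p)-a\le F^*(Y,\alpha z_k,y_k)-F_*(X,\alpha z_k,x_k)\le\omega\big(|z_k|+k|z_k|^4\big)\longrightarrow0.\qedhere
\]
\end{proof}

\end{document}
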